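\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{Dolgachev surfaces over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study smooth projective models over $\Z$ of Dolgachev surfaces with multiple fibres of orders $2$ and $3$. Their Jacobian fibration is shown to be extremal modulo $2$, but never extremal over $\Q$. In particular, no such surface with finite automorphism group has everywhere good reduction. The case of infinite automorphism group is left open.
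\end{abstract}

\section{Introduction}

By Fontaine \cite{Fo} and Abrashkin \cite{Ab}, the generic fibre of a smooth projective surface over $\Z$ has $p_g=q=0$. Schr\"oer excluded Enriques surfaces \cite{Sch}, and Bernasconi, Martin and Patakfalvi classified the models of negative Kodaira dimension birationally \cite{BMP}. To our knowledge, it is open whether Kodaira dimension one occurs. The simplest candidates are the Dolgachev surfaces of type $(2,3)$.

This paper falls short of deciding whether they exist over $\Z$. It settles the question for those whose Jacobian fibration is extremal, i.e.\ has finite Mordell--Weil group: there are none (Theorem \ref{Thm:Q}). On the other hand, the reduction modulo $2$ of any Dolgachev surface of type $(2,3)$ over $\Z$ has extremal Jacobian (Theorem \ref{Thm:2}).

From \cite{Sch} we take the idea of trivializing the Galois action on the Picard group by Minkowski's theorem and then working over $\F_2$. Our additional tool is the normal bundle of a multiple fibre. This torsion class keeps its order at every prime, which determines the Weierstrass invariants of the fibre up to one integral parameter and a sign. These are computed in Sections \ref{s:fib} and \ref{s:mult}. The two theorems are proved in Sections \ref{s:2}--\ref{s:II}, and the final section describes what remains.

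\section{The elliptic fibration}\label{s:fib}

A \emph{Dolgachev surface} will always mean a minimal elliptic surface over $\PP^1$ with $\chi(\OO)=1$ and exactly two multiple fibres $2F_2$, $3F_3$, both tame. Its canonical class is $K=F_2-F_3$, and $6K$ is the class of a fibre. The normal bundle of $F_m$ has order $m$. In characteristic zero, the surface is simply connected, its Picard group is unimodular of rank $10$, and $K$ is primitive \cite{FM}.

Throughout, $X$ is a smooth projective scheme over $\Z$ such that $X_{\overline\Q}$ is a Dolgachev surface.

\begin{Lemma}\label{Lem:Pic}
We have $\Pic(X)=\Pic(X_{\overline\Q})$. For every $p$, this group maps isomorphically onto $\operatorname{Num}(X_{\overline\F_p})$.
\end{Lemma}

\begin{proof}
The Galois action on $\Pic(X_{\overline\Q})$ is everywhere unramified, hence trivial. The obstruction to descending a class lies in $\ker(\operatorname{Br}\Q\to\operatorname{Br}X_\Q)$. At each prime, $X$ has points over local extensions of coprime degrees, so this kernel vanishes. For the second claim, note that a unimodular lattice of rank $b_2=10$ has no proper integral overlattice of finite index.
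\end{proof}

In particular, every $(-2)$-curve on a geometric fibre is defined over the prime field.

\begin{Proposition}\label{Prop:fib}
All geometric fibres of $X/\Z$ are Dolgachev surfaces. Their fibrations come from a morphism $f:X\to\PP^1_\Z$, and the multiple fibres lie over two disjoint sections.
\end{Proposition}

\begin{proof}
By \cite[\S9]{KU}, each $Y=X_{\overline\F_p}$ is minimal of Kodaira dimension one. Thus $K$ is semiample on every fibre, and therefore on $X$ by the main theorem of \cite{W}. Let $f:X\to C$ be the associated morphism with $f_*\OO_X=\OO_C$. As $\OO_C/p$ embeds into $f_*(\OO_X/p)$, the fibres of $C/\Z$ are geometrically integral. They have arithmetic genus zero, and $C$ has a section, so $C=\PP^1_\Z$.

The fibres of $f$ are geometrically connected. Hence $f|_Y$ is the genus one fibration of $Y$ followed by a purely inseparable map, of degree $p^k$ say. Let $F$ be a fibre of the former, and choose a class $e$ with $K.e=1$. Then $N=F.e=6/p^k$ is divisible by all multiplicities $m_i$. The canonical bundle formula \cite{BM} gives
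\begin{equation}\label{eq:can}
\tau-1+\sum_i\frac{n_i}{m_i}=\frac1N,\qquad 0\le n_i<m_i,
\end{equation}
where $\tau=h^1(\OO_Y)$. We use the following supplements from \cite{BM}. If $\tau=0$, all fibres are tame and $n_i=m_i-1$. If $\tau>0$, some $m_i$ is divisible by $p$. If $\tau=1$, then $n_i$ equals $m_i-1$ or $m_i-\nu_i-1$ for a divisor $\nu_i$ of $m_i$.

Suppose $k>0$. Then $p\nmid N$, so $\tau=0$, and (\ref{eq:can}) gives the multiplicities $(3,3)$ or $(2,2,2)$. Thus $\Pic(Y)$ has torsion of order prime to $p$. This is impossible, since $Y$ is simply connected by specialization.

Hence $N=6$. If $\tau>0$, then (\ref{eq:can}) forces $\tau=1$ and a fibre with $m_i=6$, $n_i=1$. This contradicts the last supplement. So $\tau=0$ and the multiplicities are $(2,3)$. The two sections cannot meet modulo $p$, as this would produce a fibre of multiplicity divisible by $6$. Finally, one of the normal bundles has order prime to $p$, so the fibration is not quasi-elliptic.
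\end{proof}

We write $F_2,F_3$ also for the closures in $X$. Choose coordinates $t_0,t_1$ on $\PP^1_\Z$ such that $F_2$ and $F_3$ lie over $v_2=(1,0)$ and $v_3=(0,1)$.

Let $J$ be the Jacobian fibration of $X_\Q$. In every characteristic, the Jacobian of a Dolgachev surface is a rational elliptic surface with the same Kodaira types, multiplicities being ignored (\cite[Ch.~V]{CD}, \cite[Thm.~6.6]{LLR}).

\begin{Lemma}\label{Lem:W}
$J$ has a Weierstrass equation $W$ whose coefficients $a_i\in\Z[t_0,t_1]$ are forms of degree $i$, and whose reduction modulo every prime is a minimal equation with non-zero discriminant.
\end{Lemma}

\begin{proof}
Take the forms $c_4,c_6$ of a minimal equation over $\Q$, and dehomogenize. By Proposition \ref{Prop:fib}, the generic fibre of $J$ has good reduction over each discrete valuation ring $R=\Z[t]_{(p)}$. After rescaling by a rational constant, $c_4$ and $c_6$ are the invariants of a smooth equation over $R$ for every $p$.

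This equation can be given polynomial coefficients of the right degrees. For $p\ge5$ this is clear. For $p=3$, take $a_1=a_3=0$. The congruence $c_6\equiv-a_2^3$ shows that $a_2$ is a polynomial modulo $3$. A translation of $x$ makes it a polynomial, and then so are $a_4$ and $a_6$. For $p=2$, use $c_4\equiv a_1^4$ to make $a_1$ a polynomial, and arrange $a_2=0$. Then $b_4$ and $b_6$ are polynomials. Now $b_6\equiv a_3^2$ allows us to make $a_3$, and with it $a_4$ and $a_6$, polynomial.

These equations differ by unipotent coordinate changes with coefficients in $\Q[t]$. They glue by the Chinese remainder theorem. Each reduction defines a rational elliptic surface and has discriminant of degree $12$, so it is minimal.
\end{proof}

From now on, $c_4$, $c_6$ and $\Delta$ denote the integral forms attached to $W$.

\section{The multiple fibres}\label{s:mult}

For $m=2,3$, let $P_m=\Pic^0_{F_m/\Z}$. This is smooth over $\Z$ with connected one-dimensional fibres. The normal bundle gives a section $T_m$ which has order $m$ in every fibre.

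The group $P_m$ is separated. Indeed, on an indecomposable curve of canonical type, a non-zero section of a numerically trivial line bundle vanishes nowhere \cite{Mu}. Hence a point of $P_m$ over a discrete valuation ring is trivial as soon as it is generically trivial.

\begin{Proposition}\label{Prop:ab}
There are $a,b\in\Z$ and $\varepsilon=\pm1$ such that $P_{3,\Q}$ and $P_{2,\Q}$ are the smooth loci of
\[
y^2+axy+y=x^3\qquad\text{and}\qquad Y^2=4x^3+bx^2+4\varepsilon x,
\]
with $T_m=(0,0)$. The invariants of $W$ satisfy
\begin{align*}
c_4(v_3)&=a^4+216a, & c_4(v_2)&=b^2+192\varepsilon,\\
c_6(v_3)&=-a^6+540a^3+5832, & c_6(v_2)&=-b^3+576\varepsilon b,\\
\Delta(v_3)&=(a^3-27)^3, & \Delta(v_2)&=\varepsilon(b^2-64\varepsilon)^2.
\end{align*}
\end{Proposition}

\begin{proof}
The generic fibre of $P_m$ is an elliptic curve or a torus, so it is the smooth locus of a Weierstrass cubic. Scale the cubic so that its invariant differential $\omega$ generates the invariant differentials of $P_m/\Z$.

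For $m=3$, write it as $y^2+axy+a'y=x^3$ with $T_3=(0,0)$. The functions $x$ and $y$ have leading coefficients $\pm1$ along the zero section, which is disjoint from $\pm T_3$. As the fibres of $P_3$ are irreducible, the divisors of $x$ and $y$ have no vertical components. Thus $y(-T_3)=-a'$ is a unit, and we may assume $a'=1$. Moreover $dx/\omega=2y+ax+1$ is regular away from the zero section, so $a\in\Z$.

For $m=2$, write $Y^2=4x^3+bx^2+4\varepsilon x$ with $\omega=dx/Y$ and $b,\varepsilon\in\Q$. Again the divisor of $x$ has no vertical components. The same holds for its translate $\varepsilon/x$ by $T_2$, so $\varepsilon=\pm1$. Regularity of $Y=dx/\omega$ gives $b\in\Z$.

It remains to compare with $W$. Over a point of $\PP^1_\Q$, the natural map from $\Pic^0_{X/\PP^1}$ to the identity component of the N\'eron model is \'etale and surjective. At $v_m$ its kernel is generated by $T_m$ (\cite[\S\S6, 8]{Ra}, \cite[\S3]{LLR}). It follows that the line bundle $R^1f_*\OO_X$ agrees with the Lie algebra of $W$ in codimension one, hence everywhere. By tameness, its fibre at $v_m$ is $H^1(mF_m,\OO)=H^1(F_m,\OO)=\operatorname{Lie}P_m$.

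Thus the fibre of $W$ at $v_m$ is the quotient of the above cubic by $T_m$, and the quotient map preserves differentials up to sign. By V\'elu's formulae \cite{V}, the quotients are
\begin{align}
Y^2&=4x^3+a^2x^2-18ax-4a^3-27,\label{eq:3}\\
Y^2&=(4x+b)(x^2-4\varepsilon),\label{eq:2}
\end{align}
the second map being $x\mapsto x+\varepsilon/x$. These have the stated invariants.
\end{proof}

\begin{Lemma}\label{Lem:tors}
The torsion subgroup of $P_3(\Q)$ has order $6$ if $a\in\{-1,3,5\}$, and order $3$ otherwise.
\end{Lemma}

\begin{proof}
For $a=3$, we have the norm one torus of $\Q(\sqrt{-3})$. Let $a\ne3$. The reduction at $2$ is either good with three rational points or non-split multiplicative. Hence the odd torsion has order $3$.

A point of order $2$ has $x=-w^2$ with $2w^3-aw^2+1=0$. Then $w\in\{\pm1,\pm\frac12\}$, which leaves $a=-1$ and $a=5$. These two curves have good reduction at $3$, so their torsion has order at most $7$.
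\end{proof}

\begin{Lemma}\label{Lem:I2}
Over $\Q$ and over $\F_2$, the curve $F_3$ has type $I_0$, $I_1$ or $I_2$.
\end{Lemma}

\begin{proof}
Its $\Pic^0$ has a rational point of order $3$, so it is neither additive nor a split torus. But a cycle of at least three curves, each defined over the ground field, gives a split torus. Now use Lemma \ref{Lem:Pic}.
\end{proof}

\begin{Lemma}\label{Lem:lift}
Every section $S$ of $J_{\overline\Q}$ is defined over $\Q$. If $F_{m,\overline\Q}$ is irreducible, then $S(v_m)$ lies in the image of $P_m(\Q)$. If it has type $I_2$, the same holds for $2S$.
\end{Lemma}

\begin{proof}
By Tsen's theorem, $S$ is represented by a line bundle $L$ on $X_{\overline\Q}$ of fibre degree zero. This descends by Lemma \ref{Lem:Pic}. In the irreducible case, $L|_{F_m}$ is the required point. Otherwise $L$ has degrees $k,-k$ on the components $\Theta_0,\Theta_1$, and we take $2L+k\Theta_0$.
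\end{proof}

\section{$X/\F_2$}\label{s:2}

\begin{Theorem}\label{Thm:2}
The reduction $Y=X_{\F_2}$ has a fibre of type $II^*$, or else fibres of types $III^*$ and $I_2$ (possibly multiple). In particular, its Jacobian is extremal.
\end{Theorem}

\begin{proof}
The class $K$ is primitive, isotropic and characteristic in a unimodular lattice of signature $(1,9)$. Hence $K^\perp/\Z K\cong E_8$. By Lemma \ref{Lem:I2}, the orthogonal complement of the components of $F_3$ is $E_8$ or $E_7$. Let $\alpha\in\Pic(Y)$ represent one of its roots.

The group $P_3(\F_2)$ has at most five elements, so it is generated by $T_3=-K|_{F_3}$. Adding a multiple of $K$, we may assume that $\alpha|_{F_3}$ is trivial. Consider
\[
0\to\OO(\alpha-F_3)\to\OO(\alpha)\to\OO_{F_3}\to0.
\]
It shows that $h^0(\alpha)\ne0$ or $h^1(\alpha-F_3)\ne0$. Since $\chi(\alpha-F_3)=0$, one of $\alpha$, $\alpha-F_3$ and $K+F_3-\alpha$ is effective. Being orthogonal to $K$, it is supported on fibres.

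Thus the root lattice of the reducible fibres is $E_8$ if $F_3$ is irreducible, and $E_7\oplus A_1$ otherwise.
\end{proof}

\section{$X/\Q$}\label{s:Q}

The generic fibre behaves in the opposite way.

\begin{Theorem}\label{Thm:Q}
The Mordell--Weil group of $J$ is infinite.
\end{Theorem}

The Mordell--Weil group acts faithfully on $X_\Q$ by translations. Hence we obtain:

\begin{Corollary}
No Dolgachev surface of type $(2,3)$ over $\Q$ with finite automorphism group has a smooth projective model over $\Z$.
\end{Corollary}

To prove the theorem, assume from now on that $J$ is extremal. We use the list and the notation of Miranda and Persson \cite{MP}.

If $J$ has a section of order $2$, we move it to the origin and write $W$ over $\Z[\frac12]$ as
\begin{equation}\label{eq:bg}
Y^2=4x^3+\beta x^2+4\gamma x,\qquad \Delta=\gamma^2(\beta^2-64\gamma),
\end{equation}
with forms $\beta,\gamma$ of degrees $2,4$. Put $\beta_m=\beta(v_m)$ and $\gamma_m=\gamma(v_m)$. By Lemmas \ref{Lem:tors} and \ref{Lem:lift}, we have $a\in\{-1,3,5\}$. (If $F_3$ is singular, then $a=3$.) The rational roots of the cubic (\ref{eq:3}) give
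\begin{equation}\label{eq:list}
(\beta_3,\gamma_3)\in\left\{(13,8),\ \left(-26,-\tfrac{343}{16}\right),\ (-27,0),\ \left(54,\tfrac{729}{16}\right)\right\},
\end{equation}
for $a=-1,5,3,3$ respectively. Likewise, the roots $-b/4$ and, for $\varepsilon=1$, $\pm2$ of (\ref{eq:2}) give two possibilities:
\begin{equation}\label{eq:AB}
\text{(A)}\ \ \beta_2=-2b,\ \ \beta_2^2-64\gamma_2=256\varepsilon;
\qquad\quad
\text{(B)}\ \ \gamma_2=\pm\beta_2-16.
\end{equation}

\begin{Proposition}\label{Prop:cases}
$J$ has a fibre of type $II^*$, $III^*$ or $I_4^*$.
\end{Proposition}

\begin{proof}
Torsion sections specialize injectively. If $F_3$ is irreducible, Lemmas \ref{Lem:tors} and \ref{Lem:lift} therefore show that $J$ has at most two sections. By \cite{MP}, this gives the claim.

Otherwise $F_3$ has type $I_2$ and $a=3$. The extremal surfaces with such a fibre are $X_{321}$, $X_{6321}$, $X_{8211}$, $X_{222}$ and $X_{4422}$. The first has a fibre of type $III^*$. We exclude the others.

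On $X_{6321}$, a section of order $3$ is twice a section. It would lift to $P_3(\Q)$, contradicting Lemma \ref{Lem:tors}.

On $X_{8211}$, the form $\gamma$ vanishes only at the fibre $I_8$. So $\gamma=c\ell^4$ with a primitive integral linear form $\ell$. Here $c$ is a unit at $3$ by Lemma \ref{Lem:W}. This is incompatible with $\gamma_3=3^6/16$.

On $X_{222}$ and $X_{4422}$, the cubic in (\ref{eq:bg}) splits. Some difference of two roots vanishes doubly at a fibre of type $I_2^*$ resp.\ $I_4$. So it equals $c\ell^2$, again with $c$ a unit at $3$. But for $a=3$ the right-hand side of (\ref{eq:3}) is $(x+3)^2(4x-15)$, whose distinct roots differ by $27/4$. This has odd valuation at $3$.
\end{proof}

Let $\ell$ be the primitive integral linear form vanishing at the fibre of Proposition \ref{Prop:cases}. After changing the signs of the coordinates,
\[
\lambda=\ell(v_2)\quad\text{and}\quad\lambda'=\ell(v_3)
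\]
are positive integers. As $\ell$ divides both $c_4$ and $\Delta$, Proposition \ref{Prop:ab} shows that $\lambda$ is a power of $2$ and $\lambda'$ is a power of $3$.

\section{Fibres of type $III^*$ and $I_4^*$}\label{s:III}

In these cases, $J$ has a section of order $2$. With a constant $c$ and a linear form $h$, both over $\Z[\frac12]$, we have
\[
III^*:\ \ \beta=c\ell^2,\ \ \gamma=\ell^3h;\qquad\quad I_4^*:\ \ \beta=\ell h,\ \ \gamma=c\ell^4.
\]
If $\ell$ and $h$ were proportional modulo an odd prime, the reduction of $W$ would not be minimal. Hence
\begin{equation}\label{eq:delta}
\delta=\lambda h(v_3)-\lambda'h(v_2)\in\pm2^{\Z}.
\end{equation}

\begin{Lemma}\label{Lem:III}
$J$ has no fibre of type $III^*$.
\end{Lemma}

\begin{proof}
If $\lambda'>1$, then (\ref{eq:list}) forces $a=\lambda'=3$ and $h(v_3)\in\{0,\frac{27}{16}\}$. Thus $3$ divides $\delta$, contrary to (\ref{eq:delta}). So $\lambda'=1$, and
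\[
\beta_2=\beta_3\lambda^2,\qquad \lambda^3\delta=\gamma_3\lambda^4-\gamma_2.
\]
In the two cases of (\ref{eq:AB}), this gives
\[
\text{(A)}\ \ 64\lambda^3\delta=256\varepsilon-(\beta_3^2-64\gamma_3)\lambda^4,\qquad
\text{(B)}\ \ \lambda^3\delta=\gamma_3\lambda^4\mp\beta_3\lambda^2+16.
\]
The following table lists the odd part of $|\delta|$ for both signs.
\begin{center}
\begin{tabular}{|c|c||c|c|c|}
\hline
case & $\beta_3$ & $\lambda=1$ & $\lambda=2$ & $\lambda=4$\\
\hline
(A) & $13$ & $599,\ 87$ & $359,\ 327$ & $43,\ 171$\\
(A) & $-26$ & $7,\ 9$ & $127,\ 129$ & $2047,\ 2049$\\
(A) & $-27$ & $473,\ 985$ & $713,\ 745$ & $91,\ 365$\\
(A) & $54$ & $1,\ 1$ & $1,\ 1$ & $1,\ 1$\\
\hline
(B) & $13$ & $11,\ 37$ & $23,\ 49$ & $29,\ 71$\\
(B) & $-26$ & $329,\ 503$ & $223,\ 431$ & $79,\ 23$\\
(B) & $-27$ & $43,\ 11$ & $31,\ 23$ & $7,\ 13$\\
(B) & $54$ & $11^2,\ 43^2$ & $23^2,\ 31^2$ & $13^2,\ 7^2$\\
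\hline
\end{tabular}
\end{center}
For $\lambda\ge8$, divide the right-hand sides by $256$ resp.\ $16$. The result is an odd integer, which differs from $\pm1$ except in the fourth row.

So (\ref{eq:delta}) only leaves case (A) with $\beta_3=54$, that is, $b=-27\lambda^2$. Here $F_{2,\Q}$ is smooth. By Lemma \ref{Lem:lift}, the point $x=-b/4$ of (\ref{eq:2}) lifts to $P_2(\Q)$. Thus $x+\varepsilon/x=-b/4$ has a rational solution, and $b^2-64\varepsilon$ is a square. This implies $|b|\le17$, a contradiction.
\end{proof}

\begin{Lemma}
$J$ has no fibre of type $I_4^*$.
\end{Lemma}

\begin{proof}
Since $\Delta$ is non-zero modulo every prime, $c\in\pm2^\Z$. Then $\gamma_3=c\lambda'^4$ and (\ref{eq:list}) give $(\beta_3,\gamma_3)=(13,8)$ and $\lambda'=1$. Hence
\[
\gamma_2=8\lambda^4,\qquad \lambda\delta=13\lambda^2-\beta_2.
\]
In case (B), $\beta_2=\pm(8\lambda^4+16)$, and we meet the numbers of the fifth row of the table again. In case (A), $\beta_2^2=256(2\lambda^4+\varepsilon)$. As $\lambda$ is a power of $2$, this is a square only for $\lambda=1$, $\varepsilon=-1$. Then $\delta\in\{-3,29\}$. Both cases contradict (\ref{eq:delta}).
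\end{proof}

\section{Fibres of type $II^*$}\label{s:II}

We apply Tate's algorithm \cite{T} to $W$ at $\ell=0$. It can be run over $\Z$: the singular point of the fibre is integral, since it does not meet the zero section, and every later translation is by a rational root of a monic integral polynomial.

As a result, $\ell^i$ divides $a_i$ for $i\le4$, and $a_6=\ell^5h$ for an integral linear form $h$. Minimality at all primes means that $\ell$ and $h$ have determinant $\pm1$. Thus $\ell^{10}$ divides $\Delta$, and
\[
c_4=C_4\ell^4,\qquad c_6=C_6\ell^6-864\,\ell^5h
\]
with integers $C_4,C_6$. Evaluation at the multiple fibres gives
\begin{equation}\label{eq:E8}
C_4=\frac{b^2+192\varepsilon}{\lambda^4}=\frac{a^4+216a}{\lambda'^4},\qquad
\frac{c_6(v_2)}{\lambda^6}=\frac{c_6(v_3)}{\lambda'^6}-864u,\qquad u=\pm\frac1{\lambda\lambda'}.
\end{equation}

\begin{Lemma}
We have $\lambda\in\{1,2,4\}$ and $\lambda'=1$.
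\end{Lemma}

\begin{proof}
The first claim holds because $b^2\pm192$ is never divisible by $2^9$. Suppose $\lambda'>1$. Then $a=3\alpha$, and
\[
c_6(v_3)=-3^6\left((\alpha^3-10)^2-108\right)
\]
has valuation at most $9$ at $3$. It is divisible by $\lambda'^5$, so $\lambda'=3$. Now $3^{10}$ divides $\Delta(v_3)=3^9(\alpha^3-1)^3$, so $\alpha\equiv1\bmod3$. Hence $9$ divides $C_4=\alpha(\alpha^3+8)$. But $b^2\pm192$ is never divisible by $9$.
\end{proof}

Put $\mu=\varepsilon/\lambda^4$. In terms of discriminants, (\ref{eq:E8}) yields
\[
\mu\,(C_4-256\mu)^2=(a^3-27)^3+u\,c_6(v_3)-432u^2,
\]
where $|\mu|,|u|\le1$. For $|a|\ge7$ this is impossible, since
\[
|a^3-27|^3>5a^8,\qquad (|C_4|+256)^2<3.1\,a^8,\qquad |c_6(v_3)|+432<0.1\,a^8.
\]

Let $|a|\le6$. By (\ref{eq:E8}), one of $C_4\pm192$, $C_4\pm12$ and $4C_4\pm3$ must be a square. For $-5\le a\le-1$ they are all negative. The other values are
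\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$a$ & $-6,\ 0$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\
\hline
$C_4$ & $0$ & $217$ & $448$ & $729$ & $1120$ & $1705$ & $2592$\\
\hline
\end{tabular}
\end{center}
The only squares that occur are $217-192=5^2$ and $448-192=16^2$, both with $\lambda=\varepsilon=1$. They give
\[
\bigl(c_6(v_3),c_6(v_2)\bigr)=(6371,\pm2755)\quad\text{and}\quad(10088,\pm5120).
\]
In neither case is the difference $\pm864$. So $J$ has no fibre of type $II^*$. Together with Section \ref{s:III}, this contradicts Proposition \ref{Prop:cases} and proves Theorem \ref{Thm:Q}.

\section{The remaining case}

A Dolgachev surface of type $(2,3)$ over $\Z$ would give an integral Weierstrass equation with the following properties:
\begin{enumerate}
\item It is minimal modulo every prime, and two of its fibres have the invariants of Proposition \ref{Prop:ab}.
\item All its sections are defined over $\Q$ and lift to these fibres' covers as in Lemma \ref{Lem:lift}.
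\item Its Mordell--Weil rank is positive over $\Q$ and zero over $\overline\F_2$.
\end{enumerate}
Our method uses the classification of extremal surfaces to reduce to finitely many equations. It does not apply in positive rank. We have neither found such a Weierstrass equation nor proved that none exists.

\end{document}
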